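\documentclass[a4paper]{article}

\usepackage{mathtools,amsthm,amssymb,mathrsfs}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
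\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\Kbar}{{\overline K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Vojta--R\'emond inequality over arbitrary adelic curves\\ and the size of its constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the generalized Vojta--R\'emond inequality over every proper adelic curve of characteristic zero, with no Siegel hypothesis and no nefness assumption. The constants are smaller than those of R\'emond, Dill and Jiang, also over number fields. Their exponent, previously factorial in the dimension, becomes polynomial when the degree parameter $\omega$ equals $-1$ and exponential when $\omega\ge0$. The appendix shows that an exponential exponent is unavoidable for every $\omega\ge0$.
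\end{abstract}

\tableofcontents

\section{Introduction}

The proofs of the Mordell--Lang conjecture by Diophantine approximation control points of large height through a height inequality on a product of varieties \cite{Fal91}. R\'emond gave an explicit and general form of this inequality, whose geometric input is a lower bound for certain intersection numbers \cite[Th\'eor\`eme~1.2]{Rem05}. Dill, building on unpublished work of Ange, allowed the factors to be different \cite[Theorem~1.1]{Dil20}. Liu obtained a version over function fields of curves \cite[Proposition~4.2]{Liu26}. The most general statement we know is due to Jiang \cite[Theorem~1.2]{Jia26}. It holds over proper adelic curves of characteristic zero that satisfy a Siegel hypothesis, which is known for number fields and for certain geometric and arithmetic function fields.

In this paper we remove that hypothesis. We also lower the constants, and we determine the type of growth of the main one.

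Let $S=(K,(\Omega,\mathcal A,\nu),\phi)$ be a proper adelic curve of characteristic zero \cite{CM20}. We normalize its archimedean absolute values to be the usual ones and put $\beta=\nu(\Omega_\infty)$. Heights are those of \cite[\S1]{Jia26}. Points of $\bP^N(\Kbar)$ and families of polynomials are measured with maximum norms, and the height of a subvariety is its arithmetic degree for the standard metrics \cite{CM21}.

The geometric data are those of Dill. Let $m\ge2$, and let $X_i\subset\bP^{N_i}_{\Kbar}$ $(1\le i\le m)$ be integral projective varieties of dimension $n_i\ge1$ and degree $D_i$, with coordinates $W^{(i)}$. Let $U^0$ be a dense open subset of $X=\prod_iX_i$, and let $\pi\colon\cX\to X$ be a morphism from an integral projective variety that is an isomorphism over $U^0$. Given positive integers $a=(a_1,\dotsc,a_m)$, write $\cN_a$ for the pullback of $\cO(a_1,\dotsc,a_m)$ to $\cX$. Let $\cM$ be any line bundle on $\cX$. We assume given a very ample $\cP$, integers $t_1,t_2,M\ge1$, real numbers $\delta_i\ge1$, and injections
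\[\cP\hookrightarrow\cN_a^{\otimes t_1},\qquad \cP\otimes\cM^{-1}\hookrightarrow\cN_a^{\otimes t_2}\]
that are bijective on $U^0$ and satisfy two conditions. The first injection sends a system $\Xi$ of homogeneous coordinates for $\cP$ to monomials in the $W^{(i)}$. The second sends a family $Z$ of $M$ generating sections to polynomials $P_1,\dotsc,P_M$ with $h(P_1,\dotsc,P_M)\le\sum_ia_i\delta_i$. For $x\in U^0(\Kbar)$ let
\[h_\cM(x)=h(\Xi(x))-h(Z(x)),\qquad h_{\cN_a}(x)=\sum_ia_ih(x_i).\]

Fix integers $\theta\ge1$ and $\omega\ge-1$, and set
\begin{gather*}
u_0=\sum_in_i,\qquad r=u_0-m,\qquad \omega'=3+\omega,\qquad A=\max_i(N_i+1),\qquad \sD=\prod_iD_i,\\
\Lambda=\theta(2t_1u_0)^{u_0}A\sD,\qquad B=Mt_2,\qquad H_0=\sum_ia_i\bigl(h(X_i)+\max(\beta,\delta_i)\bigr).
\end{gather*}
Define a sequence by $\chi_0=1$, $\chi_1=\omega'+1$ and $\chi_{j+1}=\omega'\chi_j-\chi_{j-1}$. With $L=\Lambda^{\chi_{r+1}}$, our constants are
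\[c_1=8u_0\,u_0!\,\theta t_1^{u_0-1}\Lambda^{\chi_{r+1}-\chi_r-2},\qquad c_2=L^{u_0},\qquad c_3=B^{u_0}L^{10(u_0-1)^2}.\]

\begin{theorem}\label{thm:main}
Let $x\in U^0(\Kbar)$. Suppose that every product $Y=\prod_iY_i$ of closed integral subvarieties $Y_i\subset X_i$ containing $x_i$ satisfies
\begin{equation}\label{eq:volume}
\vol(\cM|_\cY)\ge\theta^{-1}\prod_i\deg(Y_i)^{-\omega}a_i^{\dim Y_i},
\end{equation}
where $\cY\subset\cX$ is the strict transform of $Y$. If $a_i\ge c_2a_{i+1}$ for all $i<m$ and $h_{\cN_a}(x)\ge c_3H_0$, then
\[h_{\cN_a}(x)\le c_1h_\cM(x).\]
\end{theorem}

For nef $\cM$ the volume is $(\cM^{\dim Y}\cdot\cY)$, so \eqref{eq:volume} is the hypothesis of \cite{Dil20,Jia26}. In those papers $c_1=c_2=\Lambda^\psi$, and each $x_i$ must have height at least $\Lambda^{2\psi}(\sigma_SB)^{u_0}(h(X_i)+\max(\beta,\delta_i))$. Here $\sigma_S\ge1$ is the Siegel constant and
\[\psi=\prod_{j=1}^{u_0}(\omega'j+1)>\omega'^{\,u_0}u_0!.\]
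Theorem~\ref{thm:main} implies both results, by Remark~\ref{rem:compare} below. The gain depends on $\omega$.
\begin{itemize}
\item If $\omega=-1$, then $\chi_j=2j+1$ and $L=\Lambda^{2r+3}$, so all exponents are polynomial in $u_0$. Moreover $c_1=8u_0\,u_0!\,\theta t_1^{u_0-1}$ does not depend on the degrees or the embeddings. It cannot be sublinear in $\theta$, as $\cM=\cO(a_1/\theta,a_2)$ on $\bP^1\times\bP^1$ shows.
\item If $\omega\ge0$, then $\chi_{r+1}\le(\omega'+1)\omega'^{\,r}$. For three surfaces and $\omega=0$ we get $c_1\le\Lambda^{46}$ and $c_2=\Lambda^{456}$ in place of $\Lambda^{1106560}$.
\item For products of curves $r=0$, and $L=\Lambda^{\omega'+1}$ for any number of factors.
\end{itemize}

One would like a polynomial exponent for every $\omega$. This is false, even for ample $\cM$ and however large $c_2$ and $c_3$ are taken.

\begin{theorem}\label{thm:lower}
Let $K=\bQ$, $\omega\ge0$ and $r\ge1$. There is an embedded projective variety $X_1$ of dimension $r+1$ with the following property, where $X_2=\bP^1$ and $t_1=t_2=1$. For infinitely many $\theta$ and every $c>0$, there are data as above with $\cM$ ample and $a_1\ge ca_2$, and a sequence of points $x$ satisfying \eqref{eq:volume}, along which $h(x_1)$ and $h(x_2)$ tend to infinity and
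\[h_{\cN_a}(x)/h_\cM(x)\longrightarrow(\theta/3)^{(\omega'/2)^r}.\]
\end{theorem}

Thus for $\omega\ge0$ the best exponent of $\theta$ in $c_1$ lies between $(\omega'/2)^r$ and $(\omega'+1)\omega'^{\,r}$. We do not determine the exact base of this exponential, and we make no optimality claim for $c_2$ and $c_3$.

\begin{remark}\label{rem:compare}
We have $5(u_0-1)^2\chi_{u_0-1}\le\psi$. For $u_0=2$ this reads $5\le2\omega'+1$. For $u_0=3$ the difference of the two sides is $(2\omega'-3)(3\omega'^2-7)>0$. Each further step multiplies the left side by at most $9\omega'/4$ and the right side by more than $4\omega'$. Since $r+1\le u_0-1$, it follows that $c_1\le L\le c_2\le\Lambda^\psi$ and $c_3\le B^{u_0}\Lambda^{2\psi}$.
\end{remark}

The plan of the proof is that of R\'emond, Dill and Jiang: a minimal product, auxiliary sections, Faltings' product argument, and a derivative estimate. We change it in two places. First, we never look for a single small section. In the spirit of Bost's slope method \cite{Bos96}, we use a whole space of sections, and the tensor product theorem of Chen and Moriwaki supplies a product formula for polynomial functions on it. Second, we work on a product of varieties that are cut out smoothly at $x$ by equations of controlled degree. Differentiation then costs the sum of these degrees rather than their product. The equations come from multiplier ideals, whose use for turning high multiplicity into low degree goes back to Bombieri \cite{Bom70} and Esnault--Viehweg \cite{EV83}.

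\paragraph{AI disclosure}
This paper was written by a large language model.

\section{Reduction to a minimal subproduct}\label{sec:reduction}

Integrals are taken over the places of a finite extension of $K$ containing the data. For a place $v$, let $\bC_v$ be a complete, algebraically closed, nontrivially valued extension, and write $[c]_v=c$ if $v$ is archimedean and $[c]_v=1$ otherwise. Thus $\int\log[c]_v=\beta\log c$. The norm $\norm f_v$ of a polynomial is the sum of the absolute values of its coefficients if $v$ is archimedean, and their maximum otherwise. Put $h_1(f)=\int\log\norm f_v$. For $p\in\bA^n$ put $h(p)=h(1:p)$. We often use two elementary facts.
\begin{itemize}
\item Tuples of roots of unity are Zariski dense in affine space.
\item If $f$ has at most $\mathsf n$ monomials, then $\norm f_v$ is at most $[\mathsf n]_v$ times the supremum of $\abs f_v$ on the unit torus of $\bC_v$. Any hypersurface may be removed from the torus.
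\end{itemize}

We need the following properties of an integral $X'\subset\bP^N$. They come from \cite{CM21}, are recalled in \cite[\S\S1, 2, 4]{Jia26}, and do not involve a Siegel hypothesis. One has $h(X')\ge0$ and $h(\bP^n)\le\beta n\log(n+1)$. If a form $F$ of degree $e$ is nonzero on $X'$ and $X''$ is a component of $X'\cap V(F)$, then
\begin{equation}\label{eq:bezout}
\deg X''\le e\deg X',\qquad h(X'')\le e\,h(X')+\deg(X')\,h_1(F).
\end{equation}
Indeed, the Fubini--Study norm of $F$ is at most $\norm F_v$ in \cite[Proposition~4.4.4]{CM21}. Finally, $h(X')=\int\log M_v(f)$, where $f$ is a Chow form of $X'$. Here $M_v(f)$ is the Gauss norm at nonarchimedean places and the corrected spherical Mahler measure at archimedean ones. It bounds $\abs f_v$ on the product of the unit balls, which are Euclidean in the archimedean case \cite[\S1.4]{BGS94}.

\begin{lemma}[Projections]\label{lem:projection}
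Let $X'\subset\bP^N$ be integral of dimension $n$ and degree $D$. Let $V_0,\dotsc,V_n$ be linear forms, with roots of unity as coefficients, that have no common zero on $X'$. There are forms $Q_l(T_0,\dotsc,T_n,T)$ of degree $D$, monic in $T$, with $Q_l(V_0,\dotsc,V_n,W_l)=0$ on $X'$ and $\norm{Q_l}_v\le q_v$, where
\[\int\log q_v=h(X')+\beta(n+2)D\log(N+2).\]
Hence $\max_l\abs{W_l}_v\le q_v\max_p\abs{V_p}_v$ on $X'(\bC_v)$, and the points of height at most $\int\log q_v$ are dense in $X'$.
\end{lemma}

\begin{proof}
With $f$ a Chow form, take
\[Q_l=T^Df\Bigl(V_0-\frac{T_0}TW_l,\dotsc,V_n-\frac{T_n}TW_l\Bigr)\Big/f(V_0,\dotsc,V_n).\]
This is a polynomial, because $f$ has degree $D$ in the exterior product of its arguments. It is monic and has the required vanishing. Bounding it on the unit torus gives $q_v=[(N+2)^{(n+2)D}]_vM_v(f)/\abs{f(V_0,\dotsc,V_n)}_v$. The roots of a monic polynomial are bounded by its norm, which gives the bound for the $W_l$. For the last assertion, take the points at which all $V_p/V_0$ are roots of unity.
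\end{proof}

Suppose that polynomials $U_1,\dotsc,U_c$ on $\bA^n$ have degrees with sum at most $k$, and let $J\ne0$ be a $c\times c$ minor of their Jacobian matrix. Call \emph{free} the $n-c$ coordinates that are not differentiated in $J$. Where $J\neq0$, the $U_p$ and the free coordinates are \'etale coordinates. Let $\partial_l$ be the resulting derivations in the free directions, and put $\partial^{[\kappa]}=\partial^\kappa/\kappa!$. The derivation $J\partial_l$ preserves polynomials and raises degrees by at most $k$. By induction, for every polynomial $G$,
\begin{equation}\label{eq:derivative-degree}
J^{2\abs\kappa}\partial^{[\kappa]}G\ \text{ is a polynomial of degree at most }\deg G+2k\abs\kappa.
\end{equation}

\begin{lemma}[Smooth equations]\label{lem:smooth}
Let $\Gamma\subset\bA^n$ be an integral subvariety on which $U_1,\dotsc,U_c$ vanish and $J$ does not. Let $Y$ be the component of $V(U_1,\dotsc,U_c)$ containing $\Gamma$. Suppose that $F$ has degree at most $e$, and that $F|_Y$ is nonzero and vanishes to order $o\ge1$ along $\Gamma$. Then some polynomial $U$ of degree at most $n(k+e/o)$ vanishes on $\Gamma$ and is such that $dU_1,\dotsc,dU_c,dU$ are independent at a general point of $\Gamma$.
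\end{lemma}

\begin{proof}
Let $\gamma\ge1$ be the codimension of $\Gamma$ in $Y$. For a small rational $t>0$, put $\lambda=\gamma/o+ct$ and
\[\Delta=(1-t)\sum_p\dv U_p+\lambda\dv F\quad\text{on }\bP^n.\]
By Nadel's theorem \cite[Theorem~9.4.8]{Laz04}, the multiplier ideal satisfies $H^i(\cJ(\Delta)(l))=0$ whenever $i>0$ and $l+n+1>\deg\Delta$. By Castelnuovo--Mumford regularity, $\cJ(\Delta)$ is therefore generated by forms of degree $\lfloor\deg\Delta\rfloor$. For small $t$ this degree is at most $k+\gamma e/o$.

Complete the $U_p$ by $\gamma$ functions to a regular system of parameters of $\cO_{\bP^n,\Gamma}$. Consider the monomial valuation with weight $o$ on the $U_p$ and weight $1$ on the other parameters. Its log discrepancy is $co+\gamma$, and its value on $\Delta$ is at least $(1-t)co+\lambda o=co+\gamma$. Hence $\cJ(\Delta)$ vanishes on $\Gamma$.

If $\mathsf H$ is a smooth hypersurface not contained in an effective $\bQ$-divisor $\Delta'$, then
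\[\cJ(\mathsf H,\Delta'|_{\mathsf H})\subset\cJ(\Delta'+(1-t)\mathsf H)\cdot\cO_{\mathsf H}.\]
This follows from the proof of the restriction theorem \cite[Theorem~9.5.1]{Laz04}: the adjoint ideal used there maps onto the left side, and it is contained in $\cJ(\Delta'+(1-t)\mathsf H)$. Applying this $c$ times near a general point of $\Gamma$ gives $\cJ(Y,\lambda\dv F|_Y)\subset\cJ(\Delta)\cdot\cO_Y$. If $q\lambda$ is an integer, subadditivity \cite{DEL00} gives $F^{q\lambda}\in\cJ(Y,\lambda\dv F|_Y)^q$. So $\cJ(\Delta)\cdot\cO_Y$ has order at most $\lambda o<\gamma+1$ along $\Gamma$.

We obtain a polynomial of degree at most $k+\gamma e/o$ whose restriction to $Y$ has order between $1$ and $\gamma$ along $\Gamma$. In characteristic zero, a suitable $J\partial_l$ lowers a positive order by exactly one. After at most $\gamma-1$ such steps the order is $1$, and the degree is at most $\gamma(k+e/o)$.
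\end{proof}

Now let $x$ satisfy the assumptions of Theorem~\ref{thm:main}. We note that $\Lambda\ge2(2u_0)^{u_0}\ge32$, $L\ge\Lambda^3$, $n_i-1\le r\le u_0-2$ and $\beta\sum_ia_i\le H_0$.

For each $X_i$ choose forms $V^{(i)}$ as in Lemma~\ref{lem:projection} with $V_0^{(i)}(x_i)\ne0$. They define a finite morphism $\rho_i\colon X_i\to\bP^{n_i}$ of degree $D_i$. Let $Q_l^{(i)}$ and $q_{i,v}$ be given by the lemma, and put $g_i=\int\log q_{i,v}$. Then $\sum_ia_ig_i\le\Lambda H_0$. We use the affine coordinates
\[y^{(i)}_p=V^{(i)}_p/V_0^{(i)},\qquad w^{(i)}_l=W^{(i)}_l/V^{(i)}_0,\]
which form the $i$-th \emph{block}. Write $\xi_i=\rho_i(x_i)\in\bA^{n_i}$ and $\xi=(\xi_i)_i$.

Let $f$ be a polynomial in $(y,w)$ of degree at most $\ell_i$ in the $i$-th block. Write its characteristic polynomial for $\Kbar(X)/\Kbar(y)$ as $\sum_{p=0}^\sD\Nm_p(f)T^{\sD-p}$. By integrality, $\Nm_p(f)$ is a polynomial in $y$ of degree at most $p\ell_i$ in the $i$-th block. It is homogeneous of degree $p$ in $f$. Evaluation on the unit torus gives
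\begin{equation}\label{eq:norm}
\norm{\Nm_p(f)}_v\le\Bigl[2^\sD\prod_i(p\ell_i+1)^{n_i}\Bigr]_v\Bigl(\norm f_v\prod_iq_{i,v}^{\ell_i}\Bigr)^p.
\end{equation}
The same holds for a single factor $X_i$ in place of $X$.

For an integral $\Gamma\subset\bA^n$, with degree and height taken in $\bP^n$, put
\[\hat h(\Gamma)=h(\Gamma)+\beta(n+2)^2\deg\Gamma.\]
Then \eqref{eq:bezout} also holds for $\hat h$. By Lemma~\ref{lem:projection}, the points of height at most $\hat h(\Gamma)$ are dense in $\Gamma$. Moreover $\hat h(\bA^{n_i})\le\beta\Lambda$.

Set $R=BL^{u_0+8r+1}$. We have $LR^{u_0}\le c_3$, because
\[u_0(u_0+8r+1)+1\le9u_0^2-15u_0+1\le10(u_0-1)^2.\]
Choose a product $\Gamma=\prod_i\Gamma_i$ of closed integral subvarieties $\Gamma_i\subset\bA^{n_i}$, of least dimension, such that
\[\xi_i\in\Gamma_i,\qquad\deg\Gamma_i\le L^{\codim\Gamma_i},\qquad\sum_ia_i\hat h(\Gamma_i)\le H\coloneqq R^{\codim\Gamma}\Lambda H_0.\]
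The whole space satisfies these conditions. If $\Gamma$ were a point, we would get $h_{\cN_a}(x)\le H+\sum_ia_ig_i<c_3H_0$. Hence $\dim\Gamma>0$, and
\begin{equation}\label{eq:H}
\Lambda H_0\le H,\qquad RH\le c_3H_0.
\end{equation}
Put $H^\sharp=\frac12RL^{-r}H=\frac12BL^{u_0+7r+1}H$, so that $H^\sharp\ge L^{3r+2}H$.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item[(a)] A polynomial $F$ on $\bA^{n_i}$ with $F(\xi_i)=0$, $\deg F\le L$ and $a_ih_1(F)\le H^\sharp$ vanishes on $\Gamma_i$.
\item[(b)] Let $T\subsetneq\bA^{n_i}$ be integral, with a dense set of points $p$ such that $a_ih(p)\le H''$, where $H''\ge H$. For $e\le L$, the polynomials of degree at most $e$ vanishing on $T$ are spanned by those with $a_ih_1\le4L^{3r}H''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $\dim\Gamma_i>0$, so $\deg\Gamma_i\le L^r$. Replace $\Gamma_i$ by a component of $\Gamma_i\cap V(F)$ through $\xi_i$. By \eqref{eq:bezout}, the degree condition persists and the new sum of heights is at most $LH+L^rH^\sharp\le RH$. This contradicts minimality.

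(b) Write $n=n_i$ and $\mu=H''/a_i$, so that $\beta n\le\mu$. If $n=1$, then $T$ is a point $t$, and the polynomials $y^l(y-t)$ suffice. If $n\ge2$, the space is the kernel of evaluation at $N<(e+1)^n$ points of the dense set, which impose independent conditions. Cramer's rule gives a basis with
\[h_1\le Ne\mu+\beta\log(N+1)!\le e(e+1)^n(\mu+\beta n)\le4L^{n+1}\mu.\]
Finally $n+1\le3(n-1)\le3r$.
\end{proof}

We now enlarge $\Gamma$ to a product that is smooth at $\xi$. Put $e_j=\Lambda^{\chi_j}$ and $\Pi_j=e_0\dotsm e_j$. The recurrence for $\chi_j$ is equivalent to
\begin{equation}\label{eq:recurrence}
e_0=\Lambda,\qquad e_{j+1}=\Lambda^2e_j\Pi_j^{1+\omega}.
\end{equation}
For each $i$ with $\dim\Gamma_i>0$, consider the rank, at the generic point of $\Gamma_i$, of the differentials of the polynomials of degree at most $e$ vanishing on $\Gamma_i$. Let $\operatorname{rk}(e)$ be the sum of these ranks. Then $\operatorname{rk}(e)\le\sum_i(n_i-1)=r$.

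\emph{From now on, $j$ is the least integer $j\ge0$ with $\operatorname{rk}(e_{j+1})\le j$.} Thus $j\le r$, $e_{j+1}\le L$, and $\operatorname{rk}(e_p)\ge p$ for $1\le p\le j$. We can therefore choose polynomials $U_1,\dotsc,U_j$ with $\deg U_p\le e_p$, each belonging to one block $i$ with $\dim\Gamma_i>0$ and vanishing on $\Gamma_i$, whose differentials are generically independent on $\Gamma$. No further polynomial of degree at most $e_{j+1}$ can be added with these properties. In each block where $\Gamma_i$ is a point, we take instead the $n_i$ polynomials $y^{(i)}_p-y^{(i)}_p(\xi_i)$.

We call all these polynomials \emph{the $U$'s}, and scale each to have a coefficient equal to $1$. By Lemma~\ref{lem:generic}(b), we may assume that those of the $i$-th block satisfy
\begin{equation}\label{eq:height-U}
a_ih_1(U)\le4L^{3r}H.
\end{equation}
Put $k=2e_j$. In each block, the sum of the degrees of the $U$'s is at most $k-\Lambda$. Let $J_i$ be a maximal Jacobian minor of the $i$-th block that is nonzero on $\Gamma_i$. Then $\deg J_i\le L$ and $a_ih_1(J_i)\le n_i(4L^{3r}H+H_0\log L)\le H^\sharp$. So $J_i(\xi_i)\ne0$, by Lemma~\ref{lem:generic}(a). Let $Y_i^\flat\supset\Gamma_i$ be the unique component through $\xi_i$ of the zero set of the $U$'s of that block. Put $u_i=\dim Y_i^\flat$ and $u=\sum_iu_i$. Then $1\le u\le u_0-j$.

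The remaining parameters are
\[\varepsilon^{-1}=2u_0\,u_0!\,\theta t_1^{u_0-1}\Pi_j^{1+\omega},\qquad\Theta=8u_0k\sD t_1\varepsilon^{-1},\qquad e^*=(u_0-1)m\Theta.\]
For $u_0\ge2$ one has $4u_0\,u_0!\le(2u_0)^{u_0}$ and $16(u_0-1)^2u_0^3\,u_0!\le(2u_0)^{2u_0}$. Together with \eqref{eq:recurrence}, these give
\begin{equation}\label{eq:parameters}
4\varepsilon^{-1}\le c_1,\qquad4t_1\varepsilon^{-1}\le L\Lambda^{-2},\qquad A(u_0-1)e^*\le e_{j+1}\le L.
\end{equation}

\begin{proposition}\label{prop:no-equation}
A polynomial $F$ on $\bA^{n_i}$ with $F(\xi_i)=0$, $\deg F\le e^*$ and $a_ih_1(F)\le H^\sharp$ vanishes on $Y_i^\flat$. Moreover, the points $p$ with $a_ih(p)\le2L^{4r}H$ are dense in $Y_i^\flat$.
\end{proposition}

\begin{proof}
Both assertions are clear if $\Gamma_i$ is a point, so assume that it is not. By Lemma~\ref{lem:generic}(a), $F$ vanishes on $\Gamma_i$. If it did not vanish on $Y_i^\flat$, Lemma~\ref{lem:smooth} would give a further polynomial $U$ of degree at most $n_i(k+e^*)\le e_{j+1}$. This contradicts the choice of $j$.

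The block contains at most $r$ of the $U$'s, each of degree at most $L$. Repeated use of \eqref{eq:bezout} and \eqref{eq:height-U} gives $a_i\hat h(Y_i^\flat)\le L^rH+4rL^{4r-1}H\le2L^{4r}H$.
\end{proof}

Let $Y_i\subset X_i$ be the closure of a component of $\rho_i^{-1}(Y_i^\flat)$ through $x_i$. Near $x_i$ this preimage is defined by $n_i-u_i$ equations, so $\dim Y_i=u_i$. Put $Y=\prod_iY_i$ and $Y^\flat=\prod_iY_i^\flat$. B\'ezout's theorem gives
\begin{equation}\label{eq:degree-Y}
\prod_i\deg Y_i^\flat\le e_1\dotsm e_j,\qquad\prod_i\deg Y_i\le\sD e_1\dotsm e_j\le\Pi_j.
\end{equation}
By Proposition~\ref{prop:no-equation} and Lemma~\ref{lem:projection}, $Y$ has a dense set of points $p$ with
\begin{equation}\label{eq:small-points}
\sum_ia_ih(p_i)\le3mL^{4r}H.
\end{equation}

\begin{corollary}\label{cor:coordinates}
The variety $Y_i$ is \'etale over $Y_i^\flat$ at $x_i$. Near $x_i$, it is defined in the coordinates $(y^{(i)},w^{(i)})$ by the $U$'s of the $i$-th block and $N_i+1$ further polynomials. These equations satisfy \eqref{eq:height-U}, and their degrees have sum at most $k$. Their Jacobian determinant with respect to the $w^{(i)}$ and the nonfree $y^{(i)}$ is nonzero at $x_i$. If $w_l^{(i)}(x_i)=0$, then $w^{(i)}_l$ vanishes on $Y_i$.
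\end{corollary}

\begin{proof}
We claim that a polynomial $f(y^{(i)},w^{(i)})$ with $\deg f\le D_i$, $a_ih_1(f)\le2H$ and $f(x_i)=0$ vanishes on $Y_i$. Apply \eqref{eq:norm} to the factor $X_i$. The nonzero $\Nm_p(f)$ have degree at most $D_i^2\le e^*$ and satisfy $a_ih_1\le5D_i^2H\le H^\sharp$. Let $p\ge0$ be largest such that $\Nm_p(f)$ is nonzero on $Y_i^\flat$. By Proposition~\ref{prop:no-equation}, $\Nm_p(f)(\xi_i)\neq0$. On $Y_i$ we have
\[f^{D_i-p}\bigl(f^p+\Nm_1(f)f^{p-1}+\dotsb+\Nm_p(f)\bigr)=0.\]
The second factor is nonzero at $x_i$, which proves the claim. Taking $f=w_l^{(i)}$ gives the last assertion.

Let $o\ge1$ be the multiplicity of $w^{(i)}_l(x_i)$ as a root of $Q^{(i)}_l(1,\xi_i,T)$. Put
\[\Phi_l=\frac1{(o-1)!}\frac{\partial^{o-1}Q^{(i)}_l}{\partial T^{o-1}}\bigl(1,y^{(i)},w^{(i)}_l\bigr).\]
Then $a_ih_1(\Phi_l)\le a_i(g_i+\beta D_i)\le2H$, so $\Phi_l$ vanishes on $Y_i$ by the claim. Also $\partial\Phi_l/\partial w_l^{(i)}\ne0$ at $x_i$. Hence the $U$'s and the $\Phi_l$ define a germ that is \'etale over $Y_i^\flat$. It contains the germ of $Y_i$ and has the same dimension, so the two coincide. The degrees of the $\Phi_l$ add up to at most $AD_i\le\Lambda$.
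\end{proof}

\section{Constructing a space of sections of small height}

For a subspace $E\subset\Kbar^N$, let $h(E)$ be the height of its Pl\"ucker vector, computed with Euclidean norms at archimedean places. We give $E\otimes\bC_v$ the restriction of the Euclidean or maximum norm. Call a nonzero $E$ \emph{$\mu$-balanced} if
\[h(E)-h(E')\le\mu(\dim E-\dim E')\quad\text{for all subspaces }E'\subset E.\]
A nonzero space $\cS$ with $h(\cS)\le\mu\dim\cS$ always contains a $\mu$-balanced subspace. Indeed, take a nonzero $E\subset\cS$ of least dimension with $h(E)\le\mu\dim E$.

The next statement takes the place of Siegel's lemma.

\begin{proposition}[Product formula on a balanced space]\label{prop:product-formula}
Let $E\subset\Kbar^N$ be $\mu$-balanced, and let $\psi$ be a nonzero multihomogeneous polynomial on $E^n$ of total degree $q\ge1$. Suppose that $\abs{\psi(s_1,\dotsc,s_n)}_v\le C_v$ whenever all $s_l\in E\otimes\bC_v$ have norm at most $1$, and that $\log C_v$ is integrable. Then
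\[\int\log C_v\ge-q\bigl(\mu+\beta\log(qN^2)\bigr).\]
\end{proposition}

\begin{proof}
Restrict the adelic curve to a finitely generated field over which $E$ and $\psi$ are defined. This changes no integral, and it ensures the countability assumption of \cite{CM20}. The adelic vector bundle $\overline E$ has minimal slope at least $-\mu$. Let $\overline E^{\otimes q}$ be its tensor power for the $\varepsilon,\pi$-tensor norms, whose duals are the operator norms of multilinear forms. By \cite[Corollary~5.6.2]{CM20},
\[\widehat\mu_{\min}\bigl(\overline E^{\otimes q}\bigr)\ge q\bigl(\widehat\mu_{\min}(\overline E)-\tfrac32\beta\log\dim E\bigr).\]
Polarize $\psi$: substitute $s_l=\sum_pz_{lp}s_{lp}$, with as many terms as the degree of $\psi$ in $s_l$, and take the coefficient of $\prod z_{lp}$. The resulting multilinear form is nonzero, since the characteristic is zero. By Cauchy's inequality its norm is at most $[q^q]_vC_v$. It therefore defines a rank one quotient of $\overline E^{\otimes q}$ of degree at most $\int\log C_v+\beta q\log q$. This degree is at least the minimal slope.
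\end{proof}

Let $d$ run through the multiples of $4u_0k\varepsilon^{-1}$. All asymptotics refer to $d\to\infty$. For large $d$, fix monomials of degree $d$ in $\Xi$ that form a basis of $H^0(\cY,\cP^{\otimes d})$. We regard them as monomials in $w$ of multidegree $dt_1a$, and write $E_d$ for their span. Let $(P_\tau)_\tau$ be the family of the at most $MA^m$ polynomials
\[P_l(w)^d\prod_i\bigl(w_{l_i}^{(i)}\bigr)^{d\varepsilon a_i}\qquad(1\le l\le M,\ 0\le l_i\le N_i).\]
Define
\[\cS=\Bigl\{s=(F_\tau)_\tau\in\bigoplus_\tau E_d:\ F_\tau P_{\tau'}=F_{\tau'}P_\tau\text{ on }Y\text{ for all }\tau,\tau'\Bigr\}.\]
The monomial basis identifies $\bigoplus_\tau E_d$ with $\Kbar^N$, where $\log N=o(d)$. Fix $\tau_0$ with $P_{\tau_0}(x)\ne0$, and write $F_s$ for the component $F_{\tau_0}$ of $s$. The map $s\mapsto F_s|_Y$ is injective on $\cS$. Put
\[H'=BA^mL^{4r+1}\Lambda^{-1}H,\qquad\text{so that }H'\ge\Lambda^2L^{4r}H.\]

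\begin{proposition}\label{prop:space}
For large $d$, the space $\cS$ contains a $dH'$-balanced subspace $E$.
\end{proposition}

\begin{proof}
Multiplication by the $P_\tau$ embeds $H^0(\cY,\cM^{\otimes d}\otimes\cN_a^{\otimes-d\varepsilon})$ in $\cS$. We bound its dimension by the usual proof of Siu's inequality. Put $I=(\cN_a^u\cdot\cY)$, so that $0<I\le u_0!\prod_ia_i^{u_i}\deg Y_i$. By \eqref{eq:volume} and \eqref{eq:degree-Y},
\[\vol(\cM|_\cY)\ge2u_0\varepsilon t_1^{u_0-1}I.\]
A member of $Z$ that is nonzero at $x$ gives an injection $\cM\hookrightarrow\cN_a^{\otimes t_1}$ on $\cY$. Let $\cG$ be a general divisor of the base point free system $\abs{\cN_a}$ on $\cY$. For every $p\ge0$ we then have an injection $\cM^{\otimes d}\otimes\cN_a^{\otimes-p}\hookrightarrow\cN_a^{\otimes dt_1}$ on $\cG$. So each of the $d\varepsilon$ successive twists by $-\cG$ lowers $h^0$ by at most
\[h^0(\cG,\cN_a^{\otimes dt_1})=\frac{(dt_1)^{u-1}I}{(u-1)!}+o(d^{u-1}).\]
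Hence $\dim\cS\ge(u_0\varepsilon t_1^{u_0-1}I+o(1))d^u/u!$. Since $\dim E_d\le(t_1^uI+o(1))d^u/u!$, we obtain
\[\frac N{\dim\cS}\le\frac{MA^mt_1}{u_0\varepsilon}+o(1).\]

Evaluating the relations that define $\cS$ at the dense set of points \eqref{eq:small-points} gives linear equations for $\cS$. Each has height at most
\[d(t_1+t_2+1)\,3mL^{4r}H+dH_0+dt_2H_0\log A\le10\,mdt_1t_2L^{4r}H.\]
At most $N$ of them suffice. A subspace and its orthogonal have the same height, so Hadamard's inequality gives
\[\frac{h(\cS)}{\dim\cS}\le10\,dBA^mt_1^2\varepsilon^{-1}L^{4r}H+o(d).\]
By \eqref{eq:parameters} and $t_1\le\Lambda/32$, we have $t_1^2\varepsilon^{-1}\le L/(128\Lambda)$. The right side is thus at most $dH'$ for large $d$.
\end{proof}

\section{The index is small}

We begin with two lemmas. For a power series $\varphi=\sum c_\alpha z^\alpha$, let $\norm\varphi_\varrho$ be the sum (for archimedean $v$) or the supremum (otherwise) of the $\abs{c_\alpha}_v\varrho^{\abs\alpha}$. This norm is submultiplicative.

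\begin{lemma}[Implicit functions]\label{lem:implicit}
Let $f_1,\dotsc,f_c\in\bC_v[y_1,\dotsc,y_n]$ be nonconstant, with degrees of sum at most $k$. Let $J$ be a $c\times c$ Jacobian minor, and let $p$ be a point with $J(p)\neq0$. Put
\[P=\max(1,\abs{p_1}_v,\dotsc,\abs{p_n}_v),\qquad\sigma=\abs{J(p)}_v\,P^{c-k}\,[8^{-k}]_v\prod_l\norm{f_l}_v^{-1}.\]
Then $\sigma\le1$. On the fibre of $(f_1,\dotsc,f_c)$ through $p$, expand the coordinates as power series in the free ones, centred at $p$. For $0<\varsigma\le\sigma$ and all $l$,
\[\norm{y_l-p_l}_{P\sigma\varsigma}\le P\varsigma.\]
\end{lemma}

\begin{proof}
The case $c=0$ is trivial. Substitute $y=p+\varpi y'$ with $\abs\varpi_v=P$. Divide $f_l-f_l(p)$ by a scalar of absolute value $\norm{f_l}_v([2]_vP)^{\deg f_l}$. The new equations have norm at most $1$ and no constant term. Write them as
\[\mathsf B\eta+\mathsf B'z+g(\eta,z)=0,\]
where $z$ is free and $g$ has order at least $2$. Then $[4^k]_v\sigma\le\abs{\det\mathsf B}_v\le1$, and the cofactors of $\mathsf B$ have absolute value at most $1$. Since $4c\le4^k$, the matrix $\mathsf B^{-1}$ has norm at most $([4]_v\sigma)^{-1}$ for the maximum norm. So the map $\eta\mapsto-\mathsf B^{-1}(\mathsf B'z+g(\eta,z))$ preserves the condition $\max_l\norm{\eta_l}_{\sigma\varsigma}\le\varsigma$. Its iterates starting from $0$ converge $z$-adically to the solution.
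\end{proof}

The second lemma is an arithmetic B\'ezout inequality for equations depending on a point of $E$. The perturbation in its proof is Canny's \cite{Can90}. Let $\ell_1,\dotsc,\ell_m$ be positive integers. Let $\mathsf n$ be the number of monomials on $\bA^{u_0}=\prod_i\bA^{n_i}$ of multidegree at most $\ell$, and put $\Delta=u_0!\prod_i\ell_i^{n_i}/n_i!$.

\begin{lemma}[Isolated zeros]\label{lem:isolated}
Let $E\subset\Kbar^N$ be $\mu$-balanced, and let $q\ge1$ and $\cH\ge0$. For $1\le p\le u_0$, let $f_p(s)$ be a polynomial on $\bA^{u_0}$ of multidegree at most $\ell$, whose coefficients are forms of degree $q_p$ in $s\in E$, where $0\le q_p\le q$. Suppose that
\[\norm{f_p(s)}_v\le C_{p,v}\norm s_v^{q_p}\ \text{ on }E\otimes\bC_v,\qquad\int\log C_{p,v}+q_p\mu\le\cH.\]
If, for general $(s_p)\in E^{u_0}$, a fixed point $t$ is an isolated common zero of the $f_p(s_p)$ with multiplicity at least an integer $\lambda$, then
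\[\lambda\sum_i\ell_ih(t_i)\le u_0\Delta\bigl(\cH+4q\beta\log(2u_0q\Delta\mathsf nN)\bigr).\]
\end{lemma}

\begin{proof}
Let $\Res(f_0,\dotsc,f_{u_0})$ be the resultant of forms of multidegree $\ell$ on $\prod_i\bP^{n_i}$. It has degree $\Delta$ in each argument. Its coefficients are integers of absolute value at most $\mathsf n^{(u_0+1)\Delta}$ \cite[Theorem~1.1]{Som04}. As a polynomial in $f_0$, it is nonzero exactly when the other arguments have finitely many common zeros $z$. It is then proportional to $\prod_zf_0(z)$, the zeros being counted with multiplicity.

Choose $\tilde f_1,\dotsc,\tilde f_{u_0}$, with roots of unity as coefficients, that have finitely many common zeros. Expand
\[\Res\bigl(f_0,\,f_1(s_1)+\epsilon_1\tilde f_1,\dotsc,f_{u_0}(s_{u_0})+\epsilon_{u_0}\tilde f_{u_0}\bigr)=\sum_\alpha R_\alpha(f_0;s)\,\epsilon^\alpha.\]
Substitute $\epsilon_p=\epsilon^{(\Delta+1)^p}$, which separates the exponents $\alpha$. Let $R_\alpha\ne0$ be the term of lowest order in $\epsilon$. For general $s$, the perturbed system has finitely many zeros over the field of Puiseux series. By conservation of number, at least $\lambda$ of them specialize to $t$. Comparing terms of lowest order shows that
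\[R_\alpha(f_0;s)=f_0(t)^\lambda\,\Psi(f_0;s)\]
for a nonzero polynomial $\Psi$.

Let $\psi(s)$ be the coefficient of the lexicographically leading monomial of $\Psi$ in the coefficients of $f_0$. It is multihomogeneous of total degree $\sum_pq_p(\Delta-\alpha_p)$. The Mahler measure in these variables, or the Gauss norm at a nonarchimedean place, is multiplicative. It dominates every extreme coefficient and is at most the norm. Hence, for $\norm{s_p}_v\le1$,
\[\abs{\psi(s)}_v\prod_i\max(1,\abs{t_i}_v)^{\lambda\ell_i}\le\norm{R_\alpha(\,\cdot\,;s)}_v\le\bigl[(2\mathsf n)^{(2u_0+2)\Delta}\bigr]_v\prod_pC_{p,v}^{\Delta-\alpha_p}.\]
Apply Proposition~\ref{prop:product-formula} to $\psi$, or the product formula if $\psi$ is constant.
\end{proof}

Put $b_i=d\varepsilon a_i/(4k)$. Give the operator $\partial^{[\kappa]}=\prod_i\partial^{[\kappa_i]}$ in the free coordinates the \emph{weight} $\sum_i\abs{\kappa_i}/b_i$. The \emph{index} of a function at a point is the least weight of an operator that does not annihilate it there. This makes sense at $x\in Y$, and on the open set $Y^\circ=\prod_iY_i^\circ$ of $Y^\flat$ where all $J_i$ are nonzero.

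\begin{proposition}\label{prop:index}
For large $d$, there is $s\in E$ such that $F_s$ has index at most $1$ at $x$.
\end{proposition}

\begin{proof}
Suppose that all these indices exceed $1$. We shall contradict Proposition~\ref{prop:no-equation}. Put $\eta=1/u_0$ and $\ell_i=2\sD t_1da_i$. The numbers $\eta b_i$ are integers, and $\ell_i=\Theta\eta b_i$.

\emph{Step 1: descent to $Y^\flat$.} Let $q\le\sD$ be largest such that $G_s=\Nm_q(F_s)$ is nonzero on $Y^\flat$ for some $s\in E$. For $s\ne0$ we have $F_s|_Y\ne0$, so that
\[F_s^q+\Nm_1(F_s)F_s^{q-1}+\dotsb+G_s=0\quad\text{on }Y.\]
Thus $q\ge1$, and $F_s$ divides $G_s$ in $\cO_{Y,x}$. By Corollary~\ref{cor:coordinates}, every $G_s$ has index greater than $1$ at $\xi$. Its multidegree is at most $\ell/2$.

For $\kappa$ of weight at most $1$, put
\[\varphi_\kappa(s)=\prod_iJ_i^{2\abs{\kappa_i}}\cdot\partial^{[\kappa]}G_s.\]
By \eqref{eq:derivative-degree}, this is a polynomial of multidegree at most $\ell$. Apply Lemma~\ref{lem:implicit} in each block, with $\varsigma=\sigma$, at the points of the unit torus where all $J_i\neq0$. The powers of $J_i$ cancel, and we get
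\[\norm{\varphi_\kappa(s)}_v\le[\mathsf n]_v\norm{G_s}_v\prod_i[2^{\ell_i}]_v\Bigl([8^k]_v\prod_{U\text{ in block }i}\norm U_v\Bigr)^{2b_i}.\]
Let $f(s)$ be any linear combination of the $\varphi_\kappa(s)$ with roots of unity as coefficients. By \eqref{eq:norm} and \eqref{eq:height-U}, we have $\norm{f(s)}_v\le C_v\norm s_v^q$, where
\begin{equation}\label{eq:size}
\begin{split}
\int\log C_v+q\,dH'&\le\sD t_1d(H'+H+2H_0)+\frac{d\varepsilon}2\bigl(3H_0+4mL^{3r}H\bigr)+o(d)\\
&\le2\sD t_1dH'
\end{split}
\end{equation}
for large $d$.

\emph{Step 2: a product subvariety.} This is Faltings' argument \cite{Fal91}. Let $\Sigma_\vartheta\subset Y^\circ$ be the closed set where all $G_s$ have index greater than $\vartheta$. The $u+1$ sets $\Sigma_0\supset\Sigma_\eta\supset\dotsb\supset\Sigma_{u\eta}$ contain $\xi$ and have dimension less than $u$. So two consecutive ones, $\Sigma_\vartheta$ and $\Sigma_{\vartheta+\eta}$, have a common component $T$ through $\xi$. Let $c$ be its codimension in $Y^\circ$.

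The $\varphi_\kappa(s)$ with $\kappa$ of weight at most $\vartheta$ define $\Sigma_\vartheta$. They have index at least $\eta$ at every point of $T$. We can successively choose $c$ combinations $f_1,\dotsc,f_c$ of them, with roots of unity as coefficients, such that $T$ is a component of $Y^\circ\cap V(f_1(s_1),\dotsc,f_c(s_c))$ for general $s_1,\dotsc,s_c$.

We recall a standard bound. Give weights to the local coordinates at a smooth point of a $c$-dimensional variety. If $c$ functions of weighted order at least $\eta$ have an isolated zero there, its multiplicity is at least $\eta^c$ divided by the product of the weights.

Let $T_{\le i}$ and $T_{\ge i}$ be the closures of the projections of $T$ to the indicated factors. Define $\alpha_i$ and $\alpha_i'$ by
\[\alpha_i+\dotsb+\alpha_m=\dim T_{\ge i},\qquad\alpha_1'+\dotsb+\alpha_i'=\dim T_{\le i}.\]
There is a transcendence basis $\mathcal I$ of $\Kbar(T)$ consisting of free coordinates, with $\alpha_i$ of them in the $i$-th block. Fixing the values of $\mathcal I$ gives a slice transversal to $T$ at a general point. The bound just recalled, applied on this slice, shows that $T$ has multiplicity at least $\prod_i(\eta b_i)^{u_i-\alpha_i}$ in the intersection of the $f_p(s_p)$.

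There is also a transcendence basis with $\alpha_i'$ coordinates in the $i$-th block. So the closure of $T$ has degree at least $\prod_i\ell_i^{\alpha'_i}$ for $\cO(\ell)$. By \eqref{eq:degree-Y}, the closure of $Y^\flat$ has degree at most $m^ue_1\dotsm e_j\prod_i\ell_i^{u_i}$. B\'ezout's theorem and \eqref{eq:parameters} now give
\[\prod_{i<m}\Bigl(\frac{a_i}{a_{i+1}}\Bigr)^{\dim T_{\le i}+\dim T_{\ge i+1}-\dim T}=\prod_i\ell_i^{\alpha_i'-\alpha_i}\le(m\Theta)^ue_1\dotsm e_j<L^{u_0}=c_2.\]
The exponents on the left are nonnegative integers, so they all vanish. Therefore $T=\prod_iT_i$, with $T_i\subset Y_i^\circ$ integral and $\xi_i\in T_i$.

\emph{Step 3: small points on $T$.} The points $t\in T$ at which the members of $\mathcal I$ are roots of unity are dense. Take such a point in a sufficiently small open subset of $T$. For general $s_1,\dotsc,s_c$, it is an isolated zero in $\bA^{u_0}$ of the following $u_0$ polynomials:
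\begin{itemize}
\item $f_1(s_1),\dotsc,f_c(s_c)$;
\item $(y-y(t))^{\eta b_i}$, for each $y\in\mathcal I$, where $i$ is the block of $y$;
\item $U^{\eta b_i}$, for each of the $U$'s, where $i$ is the block of $U$.
\end{itemize}
The first two groups have index at least $\eta$ at $t$, so they meet on $Y^\circ$ with multiplicity at least $\prod_i(\eta b_i)^{u_i}$. Intersection multiplicity is multiplicative in each equation. Hence the whole system has multiplicity at least $\lambda=\prod_i(\eta b_i)^{n_i}$, and
\[\Delta/\lambda\le(m\Theta)^{u_0}\le(L/A)^{u_0}.\]
By \eqref{eq:size} and \eqref{eq:height-U}, Lemma~\ref{lem:isolated} applies with $\mu=dH'$ and $\cH=2\sD t_1dH'$. Its logarithmic term is $O(\log d)$, uniformly in $T$ and $t$. Using $\Lambda\ge16u_0$, we find for large $d$ that
\begin{equation}\label{eq:height-T}
\sum_ia_ih(t_i)\le2u_0(L/A)^{u_0}H'\le\tfrac18BL^{u_0+4r+1}H.
\end{equation}

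\emph{Step 4: an equation of small degree.} Let $\mathcal V_i$ be the space of restrictions to $Y_i^\flat$ of the polynomials of degree at most $\ell_i/2$. Let $o_i$ be the largest order along $T_i$ of a nonzero element of $\mathcal V_i$. The map $g\mapsto(\partial^{[\kappa_i]}g|_{T_i})_{\abs{\kappa_i}\le o_i}$ is injective on $\mathcal V_i$, and so the tensor product of these maps is injective. Some $G_s$ is a nonzero element of $\bigotimes_i\mathcal V_i$, and it has index greater than $\eta$ on $T$. Hence $\sum_io_i/b_i>\eta$. For some $i$ we therefore have $o_i\ge1$ and $\ell_i/(2o_i)<m\Theta/2$.

Apply Lemma~\ref{lem:smooth} to the closure of $T_i$. It gives a polynomial of degree at most $n_i(k+m\Theta/2)\le e^*$ that vanishes on $T_i$ but not on $Y_i^\flat$. By \eqref{eq:height-T} and Lemma~\ref{lem:generic}(b), there is such a polynomial with
\[a_ih_1\le4L^{3r}\cdot\tfrac18BL^{u_0+4r+1}H=H^\sharp.\]
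It vanishes at $\xi_i$, contrary to Proposition~\ref{prop:no-equation}.
\end{proof}

\section{Finishing the proof}

It remains to compare the two heights by differentiating at $x$. Apply Lemma~\ref{lem:implicit} at $x_i$ to the equations of Corollary~\ref{cor:coordinates}, and let $P_{i,v}$ and $\sigma_{i,v}$ be the resulting quantities. Then $\int\log P_{i,v}\le h(x_i)+\beta\log A$. Let $\mathsf w_{i,v}$ be the least of the nonzero numbers $\abs{w_l^{(i)}(x_i)}_v$, and put $\varrho_{i,v}=\sigma_{i,v}^2\mathsf w_{i,v}$.

\begin{lemma}[Local expansions]\label{lem:radius}
On $Y_i$ we have $\norm{w^{(i)}_l}_{\varrho_{i,v}}\le[2]_v\abs{w_l^{(i)}(x_i)}_v$ for all $l$. Moreover,
\[-a_i\int\log\varrho_{i,v}\le2k\bigl(a_ih(x_i)+\beta a_i\log(8A)+4L^{3r}H\bigr).\]
\end{lemma}

\begin{proof}
If $w_l^{(i)}(x_i)=0$, then $w^{(i)}_l$ vanishes on $Y_i$. Otherwise take $\varsigma=\sigma_{i,v}\mathsf w_{i,v}/P_{i,v}$ in Lemma~\ref{lem:implicit}. This proves the first assertion.

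We have $\mathsf w_{i,v}\ge P_{i,v}\prod_l\bigl(\abs{w_l^{(i)}(x_i)}_v/P_{i,v}\bigr)$, the product being over the nonzero coordinates. By the product formula, $-\int\log\mathsf w_{i,v}\le N_i\int\log P_{i,v}$. If $f_1,\dotsc,f_c$ are the equations, the product formula for their Jacobian gives
\[-\int\log\sigma_{i,v}=(k-c)\int\log P_{i,v}+\beta k\log8+\sum_lh_1(f_l).\]
Now use $N_i<c\le k$ and \eqref{eq:height-U}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
For $s=(F_\tau)_\tau\in E$, the function $F_s/P_{\tau_0}$ is regular at $x$, and $F_\tau=(F_s/P_{\tau_0})P_\tau$ on $Y$. Choose $\kappa$ of least weight such that the linear form
\[\psi(s)=\partial^{[\kappa]}(F_s/P_{\tau_0})(x)\]
is nonzero on $E$. By Proposition~\ref{prop:index}, $\abs{\kappa_i}\le b_i$ for all $i$. Leibniz's rule and the minimality of the weight give
\[\partial^{[\kappa]}F_\tau(x)=\psi(s)P_\tau(x)\quad\text{for all }\tau.\]
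Each $F_\tau$ is a combination of monomials of degree $d$ in $\Xi$, and these are monomials in $w$. Lemma~\ref{lem:radius} therefore gives, for $\norm s_v\le1$,
\[\abs{\psi(s)}_v\max_\tau\abs{P_\tau(x)}_v\le\bigl[N\,2^{dt_1\sum_ia_i}\bigr]_v\,\max\abs{\Xi(x)}_v^d\,\prod_i\varrho_{i,v}^{-\abs{\kappa_i}}.\]
The integral of $\log\max_\tau\abs{P_\tau(x)}_v$ is $d\,h(Z(x))+d\varepsilon h_{\cN_a}(x)$. Apply Proposition~\ref{prop:product-formula} with $q=1$, divide by $d$, and recall that $2kb_i=d\varepsilon a_i/2$. We obtain
\[\varepsilon h_{\cN_a}(x)-h_\cM(x)\le H'+t_1H_0+\frac\varepsilon2\bigl(h_{\cN_a}(x)+H_0\log(8A)+4mL^{3r}H\bigr)+o(1).\]
Hence
\[\frac\varepsilon2h_{\cN_a}(x)-h_\cM(x)\le2H'.\]
By \eqref{eq:parameters} and \eqref{eq:H},
\[8\varepsilon^{-1}H'\le2BA^mL^{4r+2}\Lambda^{-1}H\le BL^{m+4r+1}H\le RH\le h_{\cN_a}(x).\]
It follows that $0<h_{\cN_a}(x)\le4\varepsilon^{-1}h_\cM(x)$. Since $4\varepsilon^{-1}\le c_1$, the theorem is proved.
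\end{proof}

\appendix

\section{A lower bound for the comparison constant}

This appendix proves Theorem~\ref{thm:lower}. The variety $X_1$ is built from a chain of surfaces, each carrying a curve of self-intersection $-1$ and large degree. Restricting to one of these curves raises the degree. This weakens \eqref{eq:volume} and allows the next curve to have still larger degree.

Let $E$ now be an elliptic curve over $\overline\bQ$, and let $\varpi\colon\widetilde S\to E^2$ be the blow-up of the origin. In coordinates $(z,z')$ and for $q\ge2$, consider the elliptic curves
\[F=\{z=0\},\qquad\Delta=\{z=z'\},\qquad C_q=\{qz=(q+1)z'\}.\]
We have $C_q\cdot\Delta=1$ and $C_q\cdot F=(q+1)^2$. The strict transform $\widetilde C_q$ has self-intersection $-1$. Put
\[P_q=q^{-2}\bigl(\widetilde C_q+\varpi^*(C_q+\Delta)\bigr).\]
These classes stay in a bounded subset of the N\'eron--Severi space, and they have the following properties.
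\begin{enumerate}
\item[(i)] $P_q\cdot\widetilde C_q=0$, and hence $P_q$ is nef.
\item[(ii)] $P_q$ has degree at least $1$ on each curve $\{z=z_0\}$ with $z_0\ne0$.
\item[(iii)] $P_q-\frac13q^{-4}\varpi^*F$ is the sum of $q^{-2}\widetilde C_q$ and a nef class.
\end{enumerate}
For (iii), the identity $z=(q+1)(z-z')-(qz-(q+1)z')$ gives the inequality of real quadratic forms $z^2\le3q^2\bigl((z-z')^2+(qz-(q+1)z')^2\bigr)$. Thus $C_q+\Delta-\frac13q^{-2}F$ is nef.

Let $O=(E\setminus\{0\})^{r+1}$, with coordinates $z_0,\dotsc,z_r$. Let $X_1$ be the closure of its image in $\widetilde S^r$ under $\bigl((z_{l-1},z_l)\bigr)_{1\le l\le r}$. Write $\phi_l\colon X_1\to\widetilde S$ for the projections, and $F_l$ for the class of a fibre of $z_l\colon X_1\to E$. By boundedness, there is a very ample $\cH$ such that all $\cH-F_l$ are nef and $\frac12\cH-\sum_l\phi_l^*P_{q_l}$ is ample for all choices of $q_l\ge2$. We embed $X_1$ by $\cH$.

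For an integer $b\ge1$, put
\[q_1=2^{2^rb},\qquad q_{l+1}=q_l^{\omega'/2}\quad(1\le l\le r),\qquad\theta=3q_1^4.\]
All the $q_l$ are powers of $2$. With $\epsilon=q_{r+1}^{-4}=(\theta/3)^{-(\omega'/2)^r}$, define
\[\cL=\sum_{l=1}^r\phi_l^*P_{q_l}+\epsilon\cH.\]
Both $\cL$ and $\cH-\cL$ are ample $\bQ$-divisors.

For $1\le l\le r+1$, let $B_l\subset E^l$ be defined by $q_pz_{p-1}=(q_p+1)z_p$ for $1\le p<l$. Two maximal minors of this linear system are $\pm\prod_pq_p$ and $\pm\prod_p(q_p+1)$, which are coprime. So $B_l$ is a connected curve. The map $z_{l-1}\colon B_l\to E$ has degree $\mathsf d_l=(q_1\dotsm q_{l-1})^2$. The definition of the $q_l$ gives
\begin{equation}\label{eq:balance}
q_l^{-4}\mathsf d_l^{1+\omega}=q_1^{-4}\qquad(1\le l\le r+1).
\end{equation}

\begin{lemma}\label{lem:example}
Every closed integral $Y\subset X_1$ of dimension $n$ that meets $O$ satisfies $\cL^n\cdot Y\ge\theta^{-1}(\deg Y)^{-\omega}$.
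\end{lemma}

\begin{proof}
Suppose first that $z_0$ is constant on $Y$. We show by induction on $n$ that $\cL^n\cdot Y\ge1$. For $n>0$, let $l$ be least such that $z_l$ is nonconstant. Then $\phi_l(Y)$ is a curve as in (ii), mapped isomorphically onto $E$ by $z'$. Hence
\[\cL^n\cdot Y\ge\cL^{n-1}\cdot\phi_l^*P_{q_l}\cdot Y\ge\cL^{n-1}\cdot F_l\cdot Y.\]
The components of a general fibre of $z_l|_Y$ meet $O$, so the induction hypothesis applies to them.

Now suppose that $z_0$ is nonconstant. Let $l$ be least such that $\phi_l(Y)\not\subset\widetilde C_{q_l}$, and put $l=r+1$ if there is no such index. Then $(z_0,\dotsc,z_{l-1})$ maps $Y$ onto $B_l$. A general fibre of $z_{l-1}|_Y$ therefore has at least $\mathsf d_l$ components. Each of them meets $O$, and $z_0$ is constant on it. By the first case,
\[\cL^{n-1}\cdot F_{l-1}\cdot Y\ge\mathsf d_l,\qquad\deg Y\ge\cH^{n-1}\cdot F_{l-1}\cdot Y\ge\mathsf d_l.\]
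If $l\le r$ we use (iii), and if $l=r+1$ we use that $\cL-\epsilon F_r$ is nef. In both cases $\cL^n\cdot Y\ge\frac13q_l^{-4}\mathsf d_l$. By \eqref{eq:balance}, this equals $\theta^{-1}\mathsf d_l^{-\omega}$, which is at least $\theta^{-1}(\deg Y)^{-\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\cC\subset X_1$ be the closure of $B_{r+1}\cap O$. By (i), $\cL\cdot\cC=\epsilon\,\cH\cdot\cC$. Take $a=(a_1,1)$ with $a_1\ge c$ sufficiently large and divisible, and put
\[\cX=X_1\times\bP^1,\qquad\cM=(a_1\cL)\boxtimes\cO(1),\qquad\cP=\cN_a.\]
Let $\Xi$ consist of all monomials of multidegree $a$. The bundle $\cP\otimes\cM^{-1}$ is the pullback of $a_1(\cH-\cL)$, so it is generated by a finite family $Z$. Inject it into $\cN_a$ by a section of $\cM$ that does not vanish identically on $\cC\times\bP^1$. Let $U^0$ be the part of $O\times\bP^1$ where this section is nonzero. For large $a_1$ the images of the members of $Z$ are polynomials, and we choose the $\delta_i$ accordingly.

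By Lemma~\ref{lem:example}, every $x\in U^0(\overline\bQ)$ satisfies \eqref{eq:volume}. Let $x$ run through points of $U^0\cap(\cC\times\bP^1)$ with $h(x_2)\to\infty$ and $h(x_2)=o(h(x_1))$. On a curve, heights are asymptotically proportional to degrees. Therefore
\[h_\cM(x)=(\epsilon+o(1))\,a_1h(x_1),\qquad h_{\cN_a}(x)=(1+o(1))\,a_1h(x_1).\]
The ratio $h_{\cN_a}(x)/h_\cM(x)$ tends to $\epsilon^{-1}=(\theta/3)^{(\omega'/2)^r}$.
\end{proof}

\begin{thebibliography}{DEL00}

\bibitem[Bom70]{Bom70} E.~Bombieri, Algebraic values of meromorphic maps, \emph{Invent. Math.} 10 (1970), 267--287.

\bibitem[Bos96]{Bos96} J.-B.~Bost, P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres, \emph{Ast\'erisque} 237 (1996), 115--161.

\bibitem[BGS94]{BGS94} J.-B.~Bost, H.~Gillet and C.~Soul\'e, Heights of projective varieties and positive Green forms, \emph{J. Amer. Math. Soc.} 7 (1994), 903--1027.

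\bibitem[Can90]{Can90} J.~Canny, Generalised characteristic polynomials, \emph{J. Symbolic Comput.} 9 (1990), 241--250.

\bibitem[CM20]{CM20} H.~Chen and A.~Moriwaki, \emph{Arakelov geometry over adelic curves}, Lecture Notes in Math. 2258, Springer, 2020.

\bibitem[CM21]{CM21} H.~Chen and A.~Moriwaki, \emph{Arithmetic intersection theory over adelic curves}, 2021.

\bibitem[DEL00]{DEL00} J.-P.~Demailly, L.~Ein and R.~Lazarsfeld, A subadditivity property of multiplier ideals, \emph{Michigan Math. J.} 48 (2000), 137--156.

\bibitem[Dil20]{Dil20} G.~A.~Dill, Generalized Vojta--R\'emond inequality, \emph{Int. J. Number Theory} 16 (2020), 107--120.

\bibitem[EV83]{EV83} H.~Esnault and E.~Viehweg, Sur une minoration du degr\'e d'hypersurfaces s'annulant en certains points, \emph{Math. Ann.} 263 (1983), 75--86.

\bibitem[Fal91]{Fal91} G.~Faltings, Diophantine approximation on abelian varieties, \emph{Ann. of Math.} 133 (1991), 549--576.

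\bibitem[Jia26]{Jia26} N.~Jiang, A generalized Vojta--R\'emond inequality over adelic curves, arXiv:2611.14123.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Liu26]{Liu26} L.~Liu, Mordell--Lang plus geometric Bogomolov, arXiv:2609.38001.

\bibitem[R\'em05]{Rem05} G.~R\'emond, In\'egalit\'e de Vojta g\'en\'eralis\'ee, \emph{Bull. Soc. Math. France} 133 (2005), 459--495.

\bibitem[Som04]{Som04} M.~Sombra, The height of the mixed sparse resultant, \emph{Amer. J. Math.} 126 (2004), 1253--1260.

\end{thebibliography}

\end{document}
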